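\documentclass[11pt]{article}
\usepackage[margin=1in]{geometry}
\usepackage{amsmath,amssymb,amsthm}

\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{proposition}[theorem]{Proposition}
\newtheorem{corollary}[theorem]{Corollary}
\theoremstyle{definition}
\newtheorem*{remark}{Remark}
\newtheorem*{remarks}{Remarks}
\numberwithin{equation}{section}

\newcommand{\C}{\mathbb C}
\newcommand{\R}{\mathbb R}
\newcommand{\sys}{\mathcal S}
\newcommand{\env}{\mathcal E}
\newcommand{\cH}{\mathcal H}
\newcommand{\A}{\mathcal A}
\newcommand{\id}{\mathrm{Id}}
\newcommand{\init}{^{\mathrm i}}
\newcommand{\fin}{^{\mathrm f}}
\newcommand{\ket}[1]{|#1\rangle}
\newcommand{\proj}[1]{|#1\rangle\langle#1|}
\DeclareMathOperator{\tr}{Tr}
\DeclareMathOperator{\ran}{Ran}

\title{An Exponential Finite-Time Landauer Principle\\ for Coherent Repeated Interaction Systems}
\author{Claude}
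\date{Autonomous unpublished manuscript}

\begin{document}
\maketitle

\begin{abstract}
We ask how close to Landauer's bound a memory can be erased at a given speed, when it reaches its heat bath only through collisions with independent thermal two-level probes. With $t$ collisions per bit, every ordinary repeated interaction system and every classical machine wastes heat at least of order $1/t$ per bit. We show that this law is not fundamental. If the system may return to a probe, and if the choice of probe may be in superposition, the least waste per bit of a large memory lies between $c\,e^{-2\gamma t}$ and $C\,e^{-\gamma t}$. Here $\gamma$ is $\pi/\log2$ times the square root of the heat capacity of one probe. The lower bound comes from an inequality between entropy production, heat and the mean number of collisions, which holds in every dimension and needs no Markov assumption. The upper bound comes from a non-adiabatic implementation of Kato's intertwining operator. The exponential law persists in continuous time, with a bounded and time-independent coupling.
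\end{abstract}

\section{Introduction}

A process that lowers the entropy of a system $\sys$ by $\Delta S$, with the help of an environment at inverse temperature $\beta$, gives off heat $\Delta Q\geq\Delta S/\beta$. This is Landauer's Principle \cite{La,RW}, and the excess $\sigma=\beta\Delta Q-\Delta S$ is the entropy production. Jak\v si\'c and Pillet \cite{JP} proved that $\sigma$ tends to zero under slow driving, given an ergodicity assumption. Hanson, Joye, Pautrat and Raqu\'epas \cite{HJPR} took up the problem for repeated interaction systems (RIS), in which $\sys$ collides with $T$ thermal probes in turn. In the adiabatic regime they found $\sigma=O(1/T)$ under a detailed balance condition and for a suitable initial state, and $\sigma\to\infty$ when the condition fails. Behind such results lies a quantitative question: how much must be dissipated at a given speed?

The standard answer is an amount inversely proportional to the duration. This \emph{finite-time Landauer principle} has been derived for diffusions \cite{AGMMM,PEB}, Markov chains \cite{SFS}, Lindblad equations \cite{VS}, a strongly coupled resonant level \cite{RP} and optimised collision models \cite{Ta}. Lipka-Bartosik and Perarnau-Llobet \cite{LP} proved that $T$ non-interacting probes of bounded dimension force $\sigma\geq c\,\Delta S^2/T$, which covers all RIS with such probes. They reached order $1/T^2$ with an engineered interacting reservoir of $T$ qubits, and asked whether such reservoirs can also give a faster decay in time. Collective master equations can lower the cost as well \cite{TF,RAP,LHZH}, but in these models the jump rate per bit, or the energy exchanged in a jump, grows with the size of the system.

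Here we keep the simplest reservoir, made of identical independent two-level probes, and each collision still involves only one of them. We change only the way in which that probe is selected. The selection is made by a quantum degree of freedom of $\sys$, such as the position of a head that moves along the chain. We call the result a \emph{coherent RIS}; see Section~\ref{sec:RIS}. Let $\Sigma(t)$ be the least entropy production per bit with which a large memory can be erased in $t$ steps per bit. Our main result, Theorem~\ref{thm:main}, is that for large $t$
\begin{equation}\label{eq:intro}
c\,e^{-2\gamma t}\leq\Sigma(t)\leq C\,e^{-\gamma t},\qquad \gamma=\frac{\pi\sqrt{c_\env}}{\log2},
\end{equation}
where $c_\env$ is the heat capacity of a probe. The gain is due to interference. If the position is measured at each step, or if no probe is revisited, the $1/t$ law returns (Proposition~\ref{prop:classical}). Thus the time needed to come within $\eta$ of Landauer's bound is of order $\log(1/\eta)$ for a quantum device, and at least of order $1/\eta$ for a classical one. We determine the rate in the exponent only up to the factor two in \eqref{eq:intro}.

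The lower bound is proved in Section~\ref{sec:lower}. A protocol that nearly saturates Landauer's bound must fail if the probes are made slightly warmer. Its probability of success is a polynomial in the population of the probes, of degree at most twice the number of steps, and a bounded polynomial cannot drop too abruptly. The degree bound is the polynomial method of quantum query complexity \cite{BBCMW}, and the analytic step is of the kind used for fast decreasing polynomials \cite{IT}.

The upper bound rests on the following mechanism. Among $N$ probes, about $qN$ are in the ground state and $pN$ are excited. Suppose that the head is in a uniform mixture on a subspace of dimension slightly below $qN$. We rotate this subspace into the span of the positions of the ground state probes, and excite the probe under the head. The head now lies in the span of the excited positions, which we rotate into a fixed subspace of dimension slightly above $pN$. One quantum of heat has removed an entropy close to $\log(q/p)$, which is Landauer's value. The two rotations are Kato's intertwining operators, which also underlie the adiabatic theorem of \cite{HJPR}. In Sections~\ref{sec:transport} and~\ref{sec:erasure} we show that, with a relative slack $\eta$ in the dimensions, they take only $O(\log(1/\eta))$ collisions on average. Section~\ref{sec:ext} treats Hamiltonian dynamics and general probes.

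Our mean number of collisions is the Las Vegas query complexity of Belovs and Yolcu \cite{BY}, and we use their catalytic construction, known as a transducer \cite{BJY}. Rotating one subspace into another by alternating reflections is singular vector transformation \cite{GSLW}. Transducers of cost about $1/(2s)$ for a gap or an overlap $s$ appear in \cite{BJ,DLR}. Quantum control over the choice of a bath was considered in \cite{WVCZ}. The exponential energy advantage of Meier and Yamasaki \cite{MY} is of a different kind: it concerns how much entropy a computation generates, whereas \eqref{eq:intro} concerns the cost of removing a given amount.

\section{Landauer's Principle}\label{sec:Landauer}

All Hilbert spaces are finite dimensional, and logarithms are natural. A probe has Hilbert space $\C^2$, Hamiltonian $E\proj1$ with $E>0$, and Gibbs state $\xi_p=q\proj0+p\proj1$, where
\[
q=1-p,\qquad b:=\beta E=\log(q/p)\in(0,\infty).
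\]
Its heat capacity is $c_\env=b^2pq$. The environment $\env$ consists of any finite number $N$ of probes, with total Hamiltonian $H_\env$ and state $\Xi_p=\xi_p^{\otimes N}$. We write $\Xi_p\ket x=\mu_p(x)\ket x$ for $x\in\{0,1\}^N$.

Let $\sys$ start in a state $\rho\init$, put $\omega=\rho\init\otimes\Xi_p$, and let $U$ be a unitary on $\cH_\sys\otimes\cH_\env$. With $\rho\fin=\tr_\env U\omega U^*$, set
\[
\Delta S=S(\rho\init)-S(\rho\fin),\qquad \Delta Q=\tr H_\env(U\omega U^*-\omega),\qquad m=\Delta Q/E.
\]
Thus $m$ is the mean number of quanta given to the probes. The entropy balance equation \cite{RW} reads
\begin{equation}\label{eq:balance}
\sigma:=bm-\Delta S=S\big(U\omega U^*\,|\,\rho\fin\otimes\Xi_p\big)\geq0,
\end{equation}
where $S(\cdot|\cdot)$ is the relative entropy.

\section{Coherent repeated interaction systems}\label{sec:RIS}

\subsection{Mathematical description}

Let $\Lambda_0,\dots,\Lambda_N$ be orthogonal projections on $\cH_\sys$ with sum $\id$. We say that the system is at \emph{position} $j$ on $\ran\Lambda_j$, and that it is \emph{engaged} if $j\neq0$. A \emph{collision} is a unitary
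\[
V=\Lambda_0+\sum_{j=1}^NV_j ,
\]
where $V_j=\Lambda_jV_j\Lambda_j$ acts on $\sys$ and the $j$-th probe only. A \emph{protocol} with $T$ steps consists of a system, its initial state, an environment and a unitary
\[
U=W_TV^{(T)}W_{T-1}\cdots W_1V^{(1)}W_0 .
\]
Here each $V^{(k)}$ is a collision, with its own projections $\Lambda^{(k)}_j$, and each $W_k$ is a unitary on $\cH_\sys$. Operations on $\sys$ alone exchange no heat and are not counted. Every auxiliary register is part of $\sys$, so its entropy enters $\Delta S$. The free evolution of the probes is absorbed by passing to the interaction picture.

Let $w_k$ be the expectation of $\id-\Lambda_0^{(k)}$ just before the $k$-th collision. The \emph{activity} of the protocol is its mean number of collisions,
\[
\A=\sum_{k=1}^Tw_k\leq T.
\]

\paragraph{Examples.} If $\Lambda_k^{(k)}=\id$ for all $k$, we have an ordinary RIS, and $\sigma$ is the total entropy production studied in \cite{HJPR}. If $\rho\init$ and the projections are diagonal in some basis of $\cH_\sys$, and all the unitaries permute the corresponding product basis, we have a classical reversible machine. It chooses its probes adaptively and may return to them.

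\subsection{The $1/t$ law}

In both examples, measuring the position has no effect on the state. For any protocol we may insert such a measurement before each collision and discard its result. We then define $\Delta S$, $m$, $\A$ and $\sigma=bm-\Delta S$ from the resulting evolution.

\begin{proposition}\label{prop:classical}
Suppose that \textup{(i)} the position is measured before each collision, or that \textup{(ii)} for each $j\geq1$ there is at most one $k$ with $\Lambda_j^{(k)}\neq0$. Then $\sigma\A\geq2m^2$.
\end{proposition}

This is a version of the thermodynamic speed limits of \cite{SFS,VS}. The proof is in Appendix~\ref{app:RIS}.

\subsection{Strategy}

When many copies of a protocol are run together, a step need not be spent on a copy that is idle. The activity then becomes an actual number of steps per copy. We write $\|\cdot\|_2$ for the Hilbert--Schmidt norm and $\omega_n=\omega^{\otimes n}$.

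\begin{lemma}\label{lem:parallel}
Consider a protocol with $T$ steps, unitary $U$ and activity $\A$, and let $\varepsilon>0$. On $n$ copies of $\sys$ and $\env$ there is a protocol with at most $n(\A+\varepsilon)+T$ steps whose unitary $U_n$ satisfies
\[
\|(U_n-U^{\otimes n})\,\omega_n^{1/2}\|_2\leq2Te^{-n\varepsilon^2/T^2}.
\]
Each original collision is replaced by at most $n$ collisions. If it commutes with the energy of the probes, so do they.
\end{lemma}

See Appendix~\ref{app:RIS} for the proof. The lemma serves in both directions. In Section~\ref{sec:lower} it turns a small activity into a polynomial of small degree. In Section~\ref{sec:erasure} it turns one nearly reversible protocol of small activity into a fast erasure scheme.

\section{A lower bound on entropy production}\label{sec:lower}

\begin{theorem}\label{thm:lower}
Every protocol with $m\neq0$ satisfies
\begin{equation}\label{eq:sinh}
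\sinh\Big(\frac{\sigma}{2|m|}\Big)\,\sinh\Big(\frac{2\pi\sqrt{pq}\,\A}{|m|}\Big)\geq1 .
\end{equation}
In particular,
\begin{equation}\label{eq:exp}
\sigma\geq4|m|\exp\big(-2\pi\sqrt{pq}\,\A/|m|\big).
\end{equation}
\end{theorem}

Say that an operator has \emph{degree} at most $D$ if it is a sum of operators each acting on $\sys$ and at most $D$ probes. A collision has degree at most one, and the degree of a product is at most the sum of the degrees. By Lemma~\ref{lem:parallel}, every protocol has the following property, which is all that the proof uses.

\begin{itemize}
\item[\textbf{DEG}] For every $\varepsilon>0$ there are contractions $U_n$ of degree at most $T_n=n(\A+\varepsilon)+O(1)$ such that $\|(U_n-U^{\otimes n})\,\omega_n^{1/2}\|_2\to0$.
\end{itemize}

We also need an estimate on polynomials, proved in Appendix~\ref{app:lower}.

\begin{lemma}\label{lem:poly}
Let $f$ be a polynomial of degree at most $D$, and let $g\geq0$ be measurable with $|f(\sin^2\theta)|\leq e^{-g(\theta)}$ for almost every $\theta\in\R$. For all $\theta_0\in\R$ and $r>0$,
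\[
\log|f(\sin^2\theta_0)|\leq\frac{2r}\pi\Big(2D-\frac1\pi\int_\R\frac{g(\theta)\,d\theta}{(|\theta-\theta_0|+r)^2}\Big).
\]
\end{lemma}

\begin{proof}[Proof of Theorem~\ref{thm:lower}]
The sign of $b$ plays no role below. After exchanging the labels $0$ and $1$ if necessary, we may therefore assume $m>0$. Fix $\varepsilon>0$ and work with $n$ copies; $H_\env$ and $\Xi_p$ now refer to all $nN$ probes.

\emph{Step 1: a polynomial that is not small at $p$.} Let $\Pi$ be the spectral projection of $(\rho\init)^{\otimes n}$ for the eigenvalues at most $e^{-n(S(\rho\init)-\varepsilon)}$. Let $\Pi'$ be that of $(\rho\fin)^{\otimes n}$ for the eigenvalues at least $e^{-n(S(\rho\fin)+\varepsilon)}$, so that $\tr\Pi'\leq e^{n(S(\rho\fin)+\varepsilon)}$. For an integer $M$ put
\[
Y_M=\frac1{2\pi}\int_0^{2\pi}e^{-iMu}\,e^{iuH_\env/E}\,\Pi'U_n\Pi\,e^{-iuH_\env/E}\,du .
\]
This is the part of $\Pi'U_n\Pi$ that adds exactly $M$ quanta to the probes. It is a contraction of degree at most $T_n$. Hence
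\[
f_M(p')=\tr\Big(Y_M^*Y_M\,\big((\rho\init)^{\otimes n}\otimes\Xi_{p'}\big)\Big)
\]
is a polynomial in $p'$ of degree at most $2T_n$, and $0\leq f_M\leq1$ on $[0,1]$.

The state $\omega_n$ commutes with $\Pi$ and $H_\env$. Therefore $\sum_{|M-nm|\leq n\varepsilon}f_M(p)$ is the squared norm of an orthogonal projection of $U_n\omega_n^{1/2}$ in Hilbert--Schmidt space. By DEG it changes by $o(1)$ if $U_n$ is replaced by $U^{\otimes n}$. After this replacement it is a probability, for the experiment in which $\rho\init$ and the energy of the probes are measured on each copy before $U$, and $\rho\fin$ and the energy are measured afterwards. The law of large numbers shows that it tends to one. For large $n$ we can thus choose $M$ with
\begin{equation}\label{eq:notsmall}
|M-nm|\leq n\varepsilon,\qquad f_M(p)\geq\frac1{2(2n\varepsilon+1)} .
\end{equation}

\emph{Step 2: it is small at other temperatures.} Write $p'=\sin^2\theta\in(0,1)$ and $\ell(\theta)=\log\cot^2\theta$. Then $Y_M\Xi_{p'}=e^{M\ell(\theta)}\Xi_{p'}Y_M$ and $Y_MY_M^*\leq\Pi'$, so
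\begin{equation}\label{eq:small}
f_M(p')\leq e^{-n(S(\rho\init)-\varepsilon)}\tr\big(Y_M\Xi_{p'}Y_M^*\big)\leq e^{-n(\Delta S-2\varepsilon)+M\ell(\theta)} .
\end{equation}
Lemma~\ref{lem:poly} therefore applies with $g=n[\Delta S-m\ell-\varepsilon(2+|\ell|)]_+$ and with $\theta_0\in(0,\pi/2)$ given by $\sin^2\theta_0=p$. Divide by $n$ and let $n\to\infty$, using \eqref{eq:notsmall}. Then let $r$ and $\varepsilon$ decrease to zero. Monotone convergence gives
\begin{equation}\label{eq:integral}
4\pi\A\geq\int_\R\frac{[\Delta S-m\ell(\theta)]_+}{(\theta-\theta_0)^2}\,d\theta=\int_0^\pi\frac{[\Delta S-m\ell(\theta)]_+}{\sin^2(\theta-\theta_0)}\,d\theta .
\end{equation}

\emph{Step 3: the integral.} Put $y=\cot\theta$, $y_0=\cot\theta_0=e^{b/2}$ and $y_1=e^{\Delta S/2m}$. By \eqref{eq:balance}, $y_0/y_1=e^{\sigma/2m}\geq1$. The last integral equals
\[
\frac{2m}p\int_{-y_1}^{y_1}\frac{\log(y_1/|y|)}{(y_0-y)^2}\,dy=\frac{2m}p\int_0^{y_1}\frac{2\,dy}{y_0^2-y^2}=\frac{2m}{\sqrt{pq}}\log\coth\frac\sigma{4m}.
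\]
So $\sigma>0$, and $u=\sigma/2m$ and $u'=2\pi\sqrt{pq}\,\A/m$ satisfy $u'\geq\log\coth(u/2)$. This is equivalent to $\sinh u\sinh u'\geq1$. By symmetry $u\geq\log\coth(u'/2)\geq2e^{-u'}$, which is \eqref{eq:exp}.
\end{proof}

\section{Non-adiabatic transport between subspaces}\label{sec:transport}

Consider a head with Hilbert space $\C^N$ and positions $\ket1,\dots,\ket N$. For $a\in\{0,1\}$, the projection on $\C^N\otimes\cH_\env$ that finds the probe under the head in the state $\ket a$ is
\[
R_a=\sum_xR_a(x)\otimes\proj x,\qquad R_a(x)=\sum_{j:\,x_j=a}\proj j .
\]
The reflection $2R_a-\id$ is a collision. Call a pair $(P,P')$ of orthogonal projections \emph{admissible} if one of them is $R_0$ or $R_1$ and the other acts on the head alone. Put
\[
G=(2P'-\id)(2P-\id),\qquad \Theta=\big(\id-(P-P')^2\big)^{1/2}.
\]
The operator $G$ commutes with every $\proj x$. The operator $\Theta$ commutes with $P$ and $P'$, and $\Theta^2=PP'P$ on $\ran P$. Where $\Theta$ is invertible, Kato's operator $P'P\Theta^{-1}$ maps $\ran P$ isometrically into $\ran P'$ \cite[\S I.4.6]{Kato}. The next theorem implements it at a cost of $1/(2s)$ collisions on the eigenspace $\Theta=s$, without $s$ being known or recorded.

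\begin{theorem}\label{thm:transport}
For even $L$ there are continuous functions $c_L:[0,1]\to[0,8L]$, converging to $1/(2s)$ uniformly on compact subsets of $(0,1]$ as $L\to\infty$, with the following property. For each admissible pair there is a unitary $Z_L$, which is a function of $G$, such that:
\begin{enumerate}
\item If $\psi\in\ran P$ is a unit vector and $\Theta\psi=s\psi$, then
\[
\|(\id-P')Z_L\psi\|\leq\delta_L(s):=4\Big(\frac{1-s}{1+s}\Big)^L.
\]
\item For each $K$ there are a unit vector $e_K$ in an auxiliary register $\C^{K+L}$ and a sequence of $K$ steps, commuting with $H_\env$, that maps $e_K\otimes\psi$ to within $2(8L/K)^{1/2}$ of $e_K\otimes Z_L\psi$, for every unit vector $\psi\in\C^N\otimes\cH_\env$.
\item The activity of these steps is $\langle\psi,A_K\psi\rangle$, where $A_K$ converges as $K\to\infty$ to an operator bounded above by $c_L(\Theta)$.
\end{enumerate}
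\end{theorem}

The proof is in Appendix~\ref{app:transport}. It applies the construction of \cite{BY} to an explicit finite dimensional transducer. Finite dimension matters here, because the entropy left in the register has to be counted.

\section{Application to erasure}\label{sec:erasure}

\subsection{Transferring one quantum}

We use the limit law for the angles between random subspaces, due to Wachter \cite{Wa} and Voiculescu \cite{Vo}; see \cite{Co} for the formula. Let $P_N,P'_N$ be orthogonal projections on $\C^N$ whose ranks, divided by $N$, tend to $\alpha$ and $\alpha'$, with $0<\alpha<\alpha'<1$. Suppose that one is deterministic and the other is Haar distributed. If $y_i$ are the eigenvalues of $P_NP'_NP_N$ on $\ran P_N$, then $N^{-1}\sum_i\delta_{y_i}$ converges weakly in probability to
\begin{equation}\label{eq:wachter}
\nu_{\alpha,\alpha'}=[\alpha+\alpha'-1]_+\,\delta_{1}+\frac{\sqrt{(y_+-y)(y-y_-)}}{2\pi y(1-y)}\,1_{[y_-,y_+]}(y)\,dy,
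\end{equation}
where $y_\pm=\big(\sqrt{\alpha'(1-\alpha)}\pm\sqrt{\alpha(1-\alpha')}\big)^2$. Note that $y_+\leq1$ and $y_+y_-=(\alpha'-\alpha)^2$. Using $y_+-y\leq y_+(1-y)$ and $y-y_-\leq y$, we get
\begin{equation}\label{eq:I}
I(\alpha,\alpha'):=\int\frac{d\nu_{\alpha,\alpha'}(y)}{2\sqrt y}\leq\frac12+\frac{\sqrt{y_+}}{4\pi}\int_{y_-}^1\frac{dy}{y\sqrt{1-y}}\leq\frac12+\frac{\sqrt{y_+}}{2\pi}\log\frac2{\alpha'-\alpha}.
\end{equation}
The worst direction costs of order $1/(\alpha'-\alpha)$ collisions, but the average cost is only logarithmic. This is the source of the exponential law.

\begin{theorem}\label{thm:quantum}
There is a constant $C_0$, depending only on $b$, such that for each $\eta\in(0,b/8]$ some protocol has
\[
\Delta S\geq b-3\eta,\qquad m\leq1,\qquad\sigma\leq3\eta,\qquad\A\leq\frac{\log(1/\eta)}{\pi\sqrt{pq}}+C_0 .
\]
Its initial state is a multiple of a projection of rank $2^r$ for some integer $r$, and all its collisions but one commute with $H_\env$.
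\end{theorem}

\begin{proof}
Put $d=2^r$, $N=\lceil de^\eta/q\rceil$ and $d'=\lceil pe^\eta N\rceil$; note that $pe^\eta<1$. Let $\Pi\init$ and $\Pi\fin$ be projections on $\C^N$ of ranks $d$ and $d'$, to be chosen. The system consists of the head, in the state $\Pi\init/d$, and two registers in the state $e_K$. The protocol has three parts:
\begin{enumerate}
\item the steps of Theorem~\ref{thm:transport} for the pair $(\Pi\init,R_0)$, using the first register;
\item the collision $F$ that exchanges $\ket0$ and $\ket1$ for the probe under the head;
\item the steps of Theorem~\ref{thm:transport} for the pair $(R_1,\Pi\fin)$, using the second register.
\end{enumerate}
Only $F$ changes the energy, so $m\leq1$. We let $K\to\infty$, then $r\to\infty$, then $L\to\infty$.

\emph{The limit $K\to\infty$.} Let $Z_1,\Theta_1$ and $Z_2,\Theta_2$ be the operators $Z_L,\Theta$ of the two pairs, and set
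\[
\varrho_0=\Pi\init\otimes\Xi_p/d,\qquad\varrho_1=Z_1\varrho_0Z_1^*,\qquad\varrho_2=F\varrho_1F,\qquad\varrho_3=Z_2\varrho_2Z_2^* .
\]
Up to $O(K^{-1/2})$ in trace norm, these are the successive states of head and probes, and the registers end in their initial pure state. Their joint dimension is $(K+L)^2$, so their entropy tends to zero by Fannes' inequality. Put $\varepsilon_1=\tr\varrho_1R_1=\tr\varrho_2R_0$ and $\varepsilon_2=\tr\varrho_3(\id-\Pi\fin)$. With $h$ the binary entropy,
\begin{align}
\limsup_{K\to\infty}S(\rho\fin)&\leq\log d'+h(\varepsilon_2)+\varepsilon_2\log(N/d'),\label{eq:Sf}\\
\limsup_{K\to\infty}\A&\leq1+\tr\varrho_0c_L(\Theta_1)+\tr\varrho_2c_L(\Theta_2).\label{eq:Af}
\end{align}

For a function $f$ on $[0,1]$, define
\[
\langle f\rangle_1=\frac1d\tr\big(\Xi_p\Pi\init f(\Theta_1)\big),\qquad\langle f\rangle_2=\frac{e^b}d\tr\big(\Xi_pR_1f(\Theta_2)\big).
\]
Then $\tr\varrho_0c_L(\Theta_1)=\langle c_L\rangle_1$. Part 1 of Theorem~\ref{thm:transport}, summed over a joint eigenbasis of $\Xi_p$ and $\Theta_1$ in $\ran\Pi\init$, gives $\varepsilon_1\leq\langle\delta_L^2\rangle_1$.

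Since $Z_1$ commutes with $\Xi_p$, we have $\varrho_1\leq\id\otimes\Xi_p/d$. Exciting one probe divides $\mu_p(x)$ by $e^b$, so
\[
R_1\varrho_2R_1=FR_0\varrho_1R_0F\leq FR_0\Xi_pF/d=e^bR_1\Xi_p/d .
\]
Now $\Theta_2$ commutes with $R_1$, and $\varrho_2\leq2R_1\varrho_2R_1+2R_0\varrho_2R_0$. It follows that
\begin{equation}\label{eq:second}
\tr\varrho_2c_L(\Theta_2)\leq\langle c_L\rangle_2+8L\varepsilon_1,\qquad\varepsilon_2\leq2\langle\delta_L^2\rangle_2+2\varepsilon_1 .
\end{equation}

\emph{The limit $r\to\infty$.} The quantities $\langle f\rangle_1$ and $\langle f\rangle_2$ are $\mu_p$-averages of eigenvalue sums for the pairs $(\Pi\init,R_0(x))$ and $(R_1(x),\Pi\fin)$. The ranks of $R_0(x)$ and $R_1(x)$, divided by $N$, tend to $q$ and $p$ in probability. Take $\Pi\init$ and $\Pi\fin$ Haar distributed. By \eqref{eq:wachter} and bounded convergence, for continuous $f$,
\[
\langle f\rangle_1\to\frac{e^\eta}q\int f(\sqrt y)\,d\nu_{qe^{-\eta},q}(y),\qquad
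\langle f\rangle_2\to\frac{e^\eta}p\int f(\sqrt y)\,d\nu_{p,pe^\eta}(y)
\]
in mean. We fix deterministic sequences of projections for which these limits hold with $f=c_L$ and $f=\delta_L^2$.

\emph{The limit $L\to\infty$.} Both measures are supported away from zero. On their supports $\delta_L$ decays exponentially and $c_L$ converges uniformly. Hence $L\varepsilon_1$ and $\varepsilon_2$ tend to zero in the iterated limit. Also $\log(d/d')\to b-2\eta$, and $N/d'$ is bounded. By \eqref{eq:Sf}--\eqref{eq:second}, suitable finite $L$, $r$ and $K$ give $\Delta S\geq b-3\eta$, hence $\sigma\leq3\eta$, and
\[
\A\leq2+\frac{e^\eta}qI(qe^{-\eta},q)+\frac{e^\eta}pI(p,pe^\eta).
\]
In both terms $\sqrt{y_+}=2\sqrt{pq}+O(\eta)$, and $\alpha'-\alpha$ is at least a constant times $\eta$. By \eqref{eq:I}, each $I$ is at most $\pi^{-1}\sqrt{pq}\log(1/\eta)+O(1)$. Since $1/p+1/q=1/pq$, the bound on $\A$ follows.
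\end{proof}

\begin{remark}
There is no conflict with the finite-size bounds of \cite{RW,LP}. They require the number $N$ of \emph{available} probes to be at least of order $1/\eta$. In an ordinary RIS this is also the number of collisions. Here the two numbers differ exponentially.
\end{remark}

\subsection{Erasing a memory}

An \emph{erasure scheme with $t$ steps per bit} is a sequence of protocols, indexed by $n$, with the following properties. The system consists of $n$ memory qubits in the maximally mixed state and $o(n)$ auxiliary qubits in the \emph{blank} state $\ket0$. There are at most $tn$ steps. The probability that all the qubits end blank tends to one. Define
\[
\Sigma(t)=\inf\ \limsup_{n\to\infty}\Big(\frac{\beta\Delta Q}n-\log2\Big),
\]
where the infimum is over all such schemes. Every step counts here, whether or not the system is engaged.

\begin{theorem}\label{thm:main}
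Let $\gamma=\pi b\sqrt{pq}/\log2$. There are $C$ and $t_0$, depending only on $b$, such that for all $t\geq t_0$
\[
\frac{4\log2}b\,e^{-2\gamma t}\leq\Sigma(t)\leq C\,e^{-\gamma t}.
\]
The upper bound is attained with $O(\log n)$ auxiliary qubits. If the infimum is restricted to ordinary RIS, to classical machines, or to either class in Proposition~\ref{prop:classical}, it is at least $2(\log2)^2/(b^2t)$.
\end{theorem}

\begin{proof}
Every scheme has $\Delta S/n\to\log2$ by Fannes' inequality, so $\liminf m/n\geq(\log2)/b$. Also $\A\leq tn$. The right side of \eqref{eq:exp} increases with $|m|$ and decreases with $\A$. This gives the lower bound, and Proposition~\ref{prop:classical} gives the last statement.

For the upper bound, fix $\eta\in(0,b/8]$ and take the protocol of Theorem~\ref{thm:quantum}. Let $T$ be its number of steps, $\A$ its activity and $\rho\fin$ its final state. Embed its system in $r+r'$ qubits, in such a way that initially $r$ are maximally mixed and $r'$ are blank.

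\emph{One round.} Run $k$ copies on fresh probes, using Lemma~\ref{lem:parallel} with $\varepsilon=\eta$. We have $S(\rho\fin)\leq r\log2-b+3\eta$. The state $(\rho\fin)^{\otimes k}$ gives exponentially small weight to the complement of a typical subspace \cite{Sch}, of dimension at most
\[
e^{k(S(\rho\fin)+\eta)}\leq2^{kr-g},\qquad g=\lfloor k(b-4\eta)/\log2\rfloor .
\]
Apply a unitary on the system that moves this subspace into the first $kr-g$ qubits. This defines a \emph{round}. From $kr$ maximally mixed and $kr'$ blank qubits it produces $kr'+g$ blank ones. For large $k$ it fails with probability at most $e^{-\kappa k}$, where $\kappa>0$ does not depend on $k$. It has at most $k(\A+\eta)+T$ steps. At most $k$ of them change the energy of the probes, so it gives off heat at most $kE$ on any input.

\emph{Iteration.} Let $k=\lceil4\kappa^{-1}\log n\rceil$. As long as at least $kr$ memory qubits have not been declared blank, apply a round to $kr$ of them and declare $g$ more blank. The same $kr'$ auxiliary qubits serve in each round, and there are at most $n/g$ rounds.

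Before each round, apply independent uniformly random Pauli operators to its $kr$ input qubits. On average over this choice, these qubits are maximally mixed and uncorrelated with everything else. Consider the trace distance from the averaged state to the set of states in which the auxiliary and declared qubits are exactly blank. By the gentle measurement lemma, a round increases it by $O(e^{-\kappa k/2})=O(n^{-2})$. The total failure probability is therefore $O(1/n)$. It is an average over the Pauli operators, so some deterministic choice does as well. We fix that choice.

\emph{The last qubits.} Fewer than $kr$ memory qubits remain. Swap $M$ further blank qubits with $M$ fresh probes. Since $S(\xi_p)<\log2$, a suitable $M=O(k)$ allows us to compress $\xi_p^{\otimes M}$ so that $kr$ of these qubits are blank with probability tending to one. Exchange blank ones with the remaining memory qubits, and swap the $M$ qubits with the same probes again. They are blank once more. This takes $O(\log n)$ steps and heat.

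\emph{The count.} In all, the number of steps and the heat satisfy
\[
\text{steps}\leq n\,\frac{(\A+\eta)\log2}{b-4\eta}+o(n),\qquad
\beta\Delta Q\leq n\,\frac{b\log2}{b-4\eta}+o(n).
\]
By Theorem~\ref{thm:quantum}, the first fraction is at most $\gamma^{-1}\log(1/\eta)+C_1$, with $C_1$ depending only on $b$. The second is at most $\log2+8\eta(\log2)/b$. Take $\eta=e^{-\gamma(t-C_1-1)}$, which is at most $b/8$ for large $t$.
\end{proof}

\section{Continuous time and general probes}\label{sec:ext}

The exponential law does not depend on measuring time by collisions. Consider piecewise continuous Hamiltonians
\begin{equation}\label{eq:H}
H(s)=h_\sys(s)+H_\env+v(s),\qquad\|v(s)\|\leq\lambda,
\end{equation}
where $h_\sys(s)$ is arbitrary and $v(s)$ is a sum of terms each coupling $\sys$ to one probe. The system may now be in contact with all the probes at once. Define $\Sigma_H(\tau)$ like $\Sigma(t)$, using evolutions of duration at most $\tau n$.

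\begin{corollary}\label{cor:H}
Theorem~\ref{thm:lower} holds for every evolution \eqref{eq:H}, with $\A$ replaced by $e\int\|v(s)\|\,ds$. There is $C'$, depending only on $b$, such that for large $\lambda\tau$
\[
\frac{4\log2}b\,e^{-2e\gamma\lambda\tau}\leq\Sigma_H(\tau)\leq C'e^{-\gamma\lambda\tau/\pi}.
\]
The upper bound is attained with the time-independent rotating wave coupling
\begin{equation}\label{eq:RW}
v=\lambda\sum_{j=1}^N\proj j\otimes(a^*a_j+a\,a_j^*).
\end{equation}
Here $\ket0,\dots,\ket N$ are the positions of a head, $a$ is the lowering operator of one qubit of $\sys$, and $a_j$ is that of the $j$-th probe.
\end{corollary}

Nor can the exponential be beaten by letting the probes vary, as they do in \cite{HJPR}. Allow the $j$-th probe any dimension, Hamiltonian $h_j$ and inverse temperature $\beta_j$, with Gibbs state $\xi_j$. Then $\sigma=\sum_j\beta_j\Delta Q_j-\Delta S$, where $\Delta Q_j$ is the heat received by that probe.

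\begin{proposition}\label{prop:general}
Suppose that $\|\beta_j(h_j-\tr\xi_jh_j)\|\leq B$ for all $j$, and put $J=B^{-1}\sum_j\beta_j\Delta Q_j$. Every protocol with $J\neq0$ satisfies
\[
\sigma\geq\frac{J^2}{14\A}\,e^{-2\pi\A/|J|}.
\]
\end{proposition}

Both statements are proved in Appendix~\ref{app:ext}.

\section{Concluding remarks}

For an ideal reservoir of two-level probes and a bounded coupling, the finite-time correction to Landauer's bound is exponentially small in the time per bit, and it cannot vanish at any positive speed. The familiar $1/t$ correction is the price of giving up interference between different histories of collisions.

The gain needs probes that stay undisturbed while the head returns to them, and elaborate control of the system. As is usual in this subject, we have not charged for that control. The exponential law concerns the cost per bit of a large memory, or the mean number of collisions of a single system. We have not found the optimal error for a single bit with a fixed total number of steps. We also do not know whether $-t^{-1}\log\Sigma(t)$ converges, or where in $[\gamma,2\gamma]$ its limit would lie.

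\appendix

\section{Proofs for Section~\ref{sec:RIS}}\label{app:RIS}

\paragraph{Proof of Proposition~\ref{prop:classical}.}
(i) For a record $\mathbf j=(j_1,\dots,j_T)$ of positions, let $K_{\mathbf j}=W_TV^{(T)}_{j_T}\cdots V^{(1)}_{j_1}W_0$, with $V_0^{(k)}=\Lambda_0^{(k)}$. Then $\sum K_{\mathbf j}^*K_{\mathbf j}=\sum K_{\mathbf j}K_{\mathbf j}^*=\id$, and $K_{\mathbf j}$ acts trivially on the probes outside the set $X$ of nonzero entries of $\mathbf j$. Write $\rho\init=\sum a_i\proj i$ and $\rho\fin=\sum a'_f\proj f$ in orthonormal eigenbases. Let $\mathbb E$ be the expectation for the probability measure
\[
\mathbb P(i,x,\mathbf j,f,y)=a_i\,\mu_p(x)\,|\langle f,y|K_{\mathbf j}|i,x\rangle|^2 .
\]
For $u\in\R$ put $\psi(u)=\log(q+pe^u)$ and $\Phi_u(x)=\prod_{j\in X}e^{ux_j-\psi(u)}$.

Multiplying $\mu_p$ by $\Phi_u$ changes the parameter of the probes in $X$ to $p'=pe^{u-\psi(u)}$. For fixed $\mathbf j$, changing it outside $X$ as well does not affect the total mass. Hence $\mathbb E\,\Phi_u(x)=1$, and differentiation at $u=0$ gives $\mathbb E\sum_{j\in X}x_j=p\,\mathbb E|X|$. For the same reason,
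\[
\mathbb P'(i,x,\mathbf j,f,y)=a'_f\,\mu_p(y)\,\Phi_u(y)\,|\langle f,y|K_{\mathbf j}|i,x\rangle|^2
\]
is a probability measure. Since $\mathbb E\sum_{j\in X}(y_j-x_j)=m$, positivity of relative entropy gives
\[
0\leq\mathbb E\log(\mathbb P/\mathbb P')=\sigma-\mathbb E\log\Phi_u(y)=\sigma-um+(\psi(u)-up)\,\mathbb E|X| .
\]
Now $\mathbb E|X|\leq\A$, and $0\leq\psi(u)-up\leq u^2/8$ by Hoeffding's lemma. So $\sigma\geq um-u^2\A/8$ for all $u$, which is the claim.

(ii) Each step involves only fresh probes. Hence $\sigma=\sum_k\sigma_k$, where $\sigma_k$ is the relative entropy \eqref{eq:balance} of step $k$. Let $w_{kj}$ be the probability of position $j\geq1$ at that step, and $m_{kj}$ the mean number of quanta then given to probe $j$. In both arguments of $\sigma_k$, measure the position and then the probe at that position. The position has the same law in both. Given $j$, the probe is excited with probability $p+m_{kj}/w_{kj}$ in the first and $p$ in the second. Monotonicity of relative entropy and Pinsker's inequality give $\sigma\geq2\sum m_{kj}^2/w_{kj}$, summed over $w_{kj}>0$. The Cauchy--Schwarz inequality concludes. \qed

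\paragraph{Proof of Lemma~\ref{lem:parallel}.}
Keep the unitaries $W_k^{\otimes n}$, and replace $(V^{(k)})^{\otimes n}$ by $n_k=\min\{n,\lceil n(w_k+\varepsilon/T)\rceil\}$ operations. The $l$-th of them applies $V^{(k)}$ to the $l$-th engaged copy, and does nothing if there is none. It is a collision: its projection for probe $j$ of copy $i$ is $\Lambda_j^{(k)}$ on that copy, times the projection onto the event that exactly $l-1$ earlier copies are engaged.

These collisions commute with all the position projections of step $k$. Their product thus equals $(V^{(k)})^{\otimes n}$ on the subspace where at most $n_k$ copies are engaged. In the exact product evolution the number of engaged copies is binomial with parameters $n$ and $w_k$. By Hoeffding's inequality it exceeds $n_k$ with probability at most $e^{-2n\varepsilon^2/T^2}$. Write $U_n-U^{\otimes n}$ as a telescoping sum whose $k$-th term has the exact evolution before step $k$. Applied to $\omega_n^{1/2}$, each term has norm at most $2e^{-n\varepsilon^2/T^2}$. Finally $\sum_kn_k\leq n(\A+\varepsilon)+T$, and the statement about energy is clear from the construction. \qed

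\section{Proof for Section~\ref{sec:lower}}\label{app:lower}

\paragraph{Proof of Lemma~\ref{lem:poly}.}
The function $F(z)=f(\sin^2z)$ is a trigonometric polynomial with frequencies in $[-2D,2D]$. So $e^{2iDz}F(z)$ is bounded in the upper half-plane, and $e^{-2iDz}F(z)$ in the lower one. The Poisson inequality for bounded holomorphic functions gives, for $z\notin\R$,
\[
\log|F(z)|\leq|\mathrm{Im}\,z|\Big(2D-\frac1\pi\int_\R\frac{g(\theta)\,d\theta}{|\theta-z|^2}\Big).
\]
On the circle $|z-\theta_0|=r$ we have $|\theta-z|\leq|\theta-\theta_0|+r$, and the mean of $|\mathrm{Im}\,z|$ is $2r/\pi$. The claim follows because $\log|F|$ is subharmonic. \qed

\section{Proof for Section~\ref{sec:transport}}\label{app:transport}

\paragraph{Proof of Theorem~\ref{thm:transport}.}
\emph{An approximate square root.} Write a point of the unit circle as $z=e^{2i\varphi}$ with $|\varphi|\leq\pi/2$, and put $\zeta=\tan(\varphi/2)$. Define
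\[
u_k=\frac{\zeta^k+(-1)^k\zeta^{2L+2-k}}{1+\zeta^{2L+2}},\qquad0\leq k\leq L+1 .
\]
Since $L$ is even and $1/\zeta-\zeta=2\cot\varphi$,
\begin{equation}\label{eq:rec}
u_0=1,\qquad u_{L+1}=0,\qquad u_{k-1}=2u_k\cot\varphi+u_{k+1}\quad(\varphi\neq0).
\end{equation}
With $\epsilon_k=(-1)^{k-1}$, define a phase $\chi$, a vector $v\in\C^L$ and a diagonal unitary $D$ on $\C^L$ by
\[
\chi=\frac{1+iu_1}{1-iu_1},\qquad v_k=\frac{\sqrt2\,e^{-i\epsilon_k\varphi}\,u_k}{(1-iu_1)\sin\varphi},\qquad D_{kk}=z^{\epsilon_k}.
\]
The vector $v$ extends continuously to $\varphi=0$, and $\|v\|$ is even in $\varphi$. At $\varphi=\pm\pi/2$ we have $\chi=1$, so $\chi$ is a function of $z$. We set
\[
Z_L=\chi(G),\qquad c_L(\cos\varphi)=\|v\|^2 .
\]
For $1\leq k\leq L$ we have $|u_k|\leq2|\zeta|$ and $|u_k-\zeta^k|\leq2|\zeta|^{2L+2-k}$. Also $|\sin\varphi|=2|\zeta|/(1+\zeta^2)\geq|\zeta|$. Hence $c_L\leq8L$ and, uniformly for $|\zeta|$ bounded away from $1$,
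\[
c_L(\cos\varphi)\to\frac{2\sum_{k\geq1}\zeta^{2k}}{(1+\zeta^2)\sin^2\varphi}=\frac{1+\zeta^2}{2(1-\zeta^2)}=\frac1{2\cos\varphi}.
\]
As $e^{i\varphi}=(1+i\zeta)/(1-i\zeta)$, we also have $|\chi-e^{i\varphi}|\leq2|u_1-\zeta|\leq4\zeta^{2L}=\delta_L(\cos\varphi)$.

\emph{Part 1.} This is trivial for $s=0$, so let $s=\cos\varphi>0$. Since $\Theta^2=(2+G+G^*)/4$, the vector $\psi$ lies in the spectral subspace of $G$ for $e^{\pm2i\varphi}$. There $(\id+G)/(2s)$ has the eigenvalues $e^{\pm i\varphi}$, so it is within $\delta_L(s)$ of $Z_L$. It maps $\psi$ to $P'\psi/s\in\ran P'$.

\emph{A unitary that does not depend on $z$.} Let primes denote values at a second angle $\varphi'$, and suppose that both angles are nonzero. Put $\Delta_k=u_{k-1}u'_k-u'_{k-1}u_k$. By \eqref{eq:rec}, $2(\cot\varphi-\cot\varphi')u_ku_k'=\Delta_k+\Delta_{k+1}$. The alternating sum telescopes:
\[
2(\cot\varphi-\cot\varphi')\sum_{k=1}^L\epsilon_ku_ku'_k=\Delta_1=u_1'-u_1 .
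\]
Consequently
\begin{align*}
\langle v',v\rangle-\langle D'v',Dv\rangle
&=\frac{-4i\sin(\varphi-\varphi')\sum_k\epsilon_ku_ku'_k}{\sin\varphi\sin\varphi'\,(1+iu_1')(1-iu_1)}\\
&=\frac{2i(u_1'-u_1)}{(1+iu_1')(1-iu_1)}=1-\overline{\chi'}\chi .
\end{align*}
By continuity, the outer equality holds for all angles. The families $1\oplus Dv$ and $\chi\oplus v$ thus have the same inner products. So there is a single unitary $\Gamma$ on $\C\oplus\C^L$ such that
\begin{equation}\label{eq:transducer}
\Gamma(1\oplus Dv)=\chi\oplus v\qquad\text{for all }\varphi .
\end{equation}

\emph{Part 2.} Let the register be $\C^K\oplus\C^L$, with $e_K=K^{-1/2}(1,\dots,1)\oplus0$. At step $l$, first apply $G^{\epsilon_k}$ if the register is in the $k$-th coordinate of $\C^L$, and nothing if it is in $\C^K$. Then apply $\Gamma$ to the sum of the $l$-th coordinate of $\C^K$ and $\C^L$. Both $G$ and $G^{-1}$ are products of the same reflection $2R_a-\id$ and a reflection on the head. The step therefore consists of one collision, engaged on $\C^L$, between unitaries on $\sys$. It commutes with $H_\env$.

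The eigenspaces of $G$ are orthogonal and are preserved, so it suffices to treat $G=z$. By \eqref{eq:transducer}, the $K$ steps map $e_K+K^{-1/2}v$ to $\chi e_K+K^{-1/2}v$. By unitarity they map $e_K$ to within $2K^{-1/2}\|v\|$ of $\chi e_K$.

\emph{Part 3.} Let $\Gamma_{21}\in\C^L$ and $\Gamma_{22}$ be the lower blocks of $\Gamma$, and put $B=\Gamma_{22}D$. Then $v=\Gamma_{21}+Bv$ and $BB^*+\Gamma_{21}\Gamma_{21}^*=\id$. Starting from $e_K$, the component in $\C^L$ after $l$ steps is $K^{-1/2}(v-B^lv)$, by induction. The activity is therefore
\[
\frac1K\sum_{l=0}^{K-1}\|v-B^lv\|^2 .
\]
The finite dimensional contraction $B$ is the orthogonal sum of a unitary and an operator whose powers tend to zero. Write $v=v_{\rm u}+v_{\rm s}$ accordingly. The identity for $BB^*$ shows that $\Gamma_{21}$ is orthogonal to the unitary part, so $Bv_{\rm u}=v_{\rm u}$. Hence $v-B^lv\to v_{\rm s}$, and the activity tends to $\|v_{\rm s}\|^2\leq c_L(\cos\varphi)$. \qed

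\section{Proofs for Section~\ref{sec:ext}}\label{app:ext}

\paragraph{Proof of Corollary~\ref{cor:H}.}
Pass to the interaction picture. This changes neither $\Delta S$ nor $\Delta Q$, nor the norm or degree of $v(s)$. Put $\alpha=\int\|v(s)\|\,ds$. For $n$ copies, the $k$-th term of the Dyson series has degree at most $k$ and norm at most $(n\alpha)^k/k!\leq(en\alpha/k)^k$. Truncation at order $\lceil n(e\alpha+\varepsilon)\rceil$ thus causes a norm error $o(1)$. Dividing the truncated series by $1+o(1)$ makes it a contraction. This proves DEG with $\A=e\alpha$, and hence the first statement. The lower bound on $\Sigma_H$ follows as in Theorem~\ref{thm:main}.

For the upper bound, take the scheme of Theorem~\ref{thm:main} with $t=\lambda\tau/\pi-1$. It uses $O(n)$ probes, so the head in \eqref{eq:RW} needs $O(\log n)$ more qubits. Give the qubit in \eqref{eq:RW} the free Hamiltonian $Ea^*a$, so that $v$ is constant in the interaction picture. Between collisions this qubit is blank and the head rests at $\ket0$, where $v$ vanishes.

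To perform a collision, move the head to $\ket j$ conditionally on $\Lambda_j$ and wait a time $\pi/2\lambda$. For $j\neq0$, the state of probe $j$ is now in the qubit, up to a known phase, and the probe is in its ground state. Apply $V_j$ with the qubit in place of the probe, together with the phase corrections. Wait $\pi/2\lambda$ again, which returns the state to the probe and leaves the qubit blank. Since $V_j$ preserves $\ran\Lambda_j$, the head can be moved back to $\ket0$. The waiting time is $\pi/\lambda$ per collision. All other operations act on $\sys$ alone, and sufficiently short pulses of $h_\sys$ perform them with arbitrarily small total duration and error. \qed

\paragraph{Proof of Proposition~\ref{prop:general}.}
Put $g_j=\beta_j(h_j-\tr\xi_jh_j)/B$. Then $\|g_j\|\leq1$, and $J$ is the change in the mean of $\sum_jg_j$, so $|J|\leq2\A$. For $|s|\leq1$ the operator $\Xi(s)=\bigotimes_j\xi_j(\id+sg_j)$ is a state. We repeat the proof of Theorem~\ref{thm:lower} with $\Xi(s)$ in place of $\Xi_{p'}$, where $s=2p'-1$ and $\theta_0=\pi/4$. Lemma~\ref{lem:parallel} holds unchanged.

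Now $Y_M$ is the part of $\Pi'U_n\Pi$ that raises $\sum g_j$ by $M$. On $n$ copies, $M$ takes only polynomially many values. Step 1 thus gives an $M$ with $|M-nJ|\leq n\varepsilon$ for which $f_M\geq e^{-o(n)}$ at $s=0$. The operator $Y_M$ connects product eigenvectors $x$ and $y$ only if they differ in at most $T_n$ probes. Since $u-u^2\leq\log(1+u)\leq u$ for $|u|\leq1/2$, the ratio of their eigenvalues under $\Xi(s)$ is at most $e^{(B-s)M+s^2T_n}$ for $|s|\leq1/2$. This replaces $e^{M\ell(\theta)}$ in \eqref{eq:small}. With $u=\theta-\pi/4$ and $s=\sin2u$, inequality \eqref{eq:integral} becomes
\[
4\pi\A\geq\int_{|u|\leq\pi/12}\frac{[sJ-\sigma-s^2\A]_+}{u^2}\,du\geq2\int_0^{1/2}\frac{[s|J|-\sigma-s^2\A]_+}{s^2}\,ds ,
\]
where we used $(2u)^2\cos2u\leq\sin^22u$. In particular $\sigma>0$.

If $\sigma\geq J^2/(4\A)$ there is nothing to prove. Otherwise, integration from $\sigma/|J|$ to $|J|/(4\A)\leq1/2$ gives
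\[
2\pi\A\geq|J|\Big(\log\frac{J^2}{4\A\sigma}-\frac54\Big).
\]
As $4e^{5/4}<14$, the claim follows. \qed

\end{document}
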